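\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Spanning trees without adjacent vertices of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lyngsie and Merker proved that every connected graph of sufficiently large minimum degree has a spanning tree in which every edge has an end of degree at least~3. We show that there is a constant $c$ such that every connected graph of minimum degree $d$ has a spanning tree in which every edge has an end of degree at least $\sqrt d-c$. We also show that every graph of minimum degree $d$ can be covered by disjoint stars with at least $\sqrt d-c$ edges each, improving results of Alon and Wormald and of Nenadov. Both theorems are best possible up to the additive constant.
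\end{abstract}

\section{Introduction}

We consider finite graphs without loops or multiple edges, and logarithms are natural. A spanning tree with no vertex of degree 2 is called \emph{homeomorphically irreducible}, or a \emph{HIST}. Albertson, Berman, Hutchinson and Thomassen~\cite{ABHT} showed in 1990 that a connected graph on $n$ vertices has a HIST if its minimum degree is at least a suitable multiple of $\sqrt n$. Conditions of this order for spanning trees avoiding all the degrees $2,\ldots,k$ were studied by Furuya, Saito and Tsuchiya~\cite{FST}. The dependence on $n$ cannot be removed, since there are graphs of arbitrarily high connectivity with no HIST~\cite{ABHT}.

Spanning forests behave differently. A \emph{star of size $t$} is a copy of $K_{1,t}$, and a \emph{star-cover} of a graph is a spanning forest whose components are stars. Havet et al.~\cite{Havet} asked whether large minimum degree forces a star-cover with large stars. Alon and Wormald~\cite{AW} proved that minimum degree $d$ gives stars of size $\Omega((d/\log d)^{1/3})$. Nenadov~\cite{Nenadov} improved this to $\sqrt d-\widetilde O(d^{1/4})$, where $\widetilde O$ hides logarithmic factors, and showed that the leading term is optimal.

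Alon and Wormald also asked for a connected version of their theorem, namely a spanning tree in which every vertex is a leaf or has large degree. Lyngsie and Merker~\cite{LM} pointed out that the examples in~\cite{ABHT} rule this out, and they showed that all the degrees $1,\ldots,k$ can be unavoidable at once. They proposed instead to keep the vertices of degree 2 apart, and proved that large minimum degree gives a spanning tree in which these vertices form an independent set.

In this paper we prove that all vertices of small degree can be kept apart, and we determine the meaning of ``small'' up to an additive constant. The degrees in the conclusions below are degrees in the tree.

\begin{theorem}\label{thm:tree}
There is a constant $c$ such that every connected graph of minimum degree at least $d$ has a spanning tree in which every edge has an end of degree at least $\sqrt d-c$.
\end{theorem}

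With a logarithmic error term there is a short deterministic proof, which works for all values of the parameters. The case $k=3$ of the following statement gives the theorem of Lyngsie and Merker.

\begin{theorem}\label{thm:explicit}
Let $k\ge 2$ be an integer. Every connected graph of minimum degree at least $k^2+k\log k+2k$ has a spanning tree in which every edge has an end of degree at least $k$.
\end{theorem}

The main lemma behind Theorem~\ref{thm:tree} also settles the star-cover problem up to an additive constant.

\begin{theorem}\label{thm:star}
There is a constant $c$ such that every graph of minimum degree at least $d$ has a star-cover in which every star has size at least $\sqrt d-c$.
\end{theorem}

The following variant of Nenadov's example shows that $\sqrt d-c$ cannot be replaced by $\sqrt d+2$ in either theorem. Let $k\ge2$ be the least integer with $k(k-1)\ge d$, so that $k<\sqrt d+2$. Take a set $C$ of size $k(k-1)$ and, for $1\le i\le |C|+1$, sets $A_i$ of size $k-1$ and $B_i$ of size $k(k-1)$, all disjoint. Join every vertex of $B_i$ to every vertex of $A_i\cup C$. This graph is connected and has minimum degree $k(k-1)$.

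Let $T$ be a spanning tree and put $V_i=A_i\cup B_i$. Every edge meets exactly one set $V_i$, and $T$ has fewer than $\sum_i(|V_i|+1)$ edges. Hence some $V_i$ meets at most $|V_i|$ edges of $T$. Each component of $T[V_i]$ then sends exactly one edge of $T$ to $C$, so every vertex of $B_i$ has degree at most $k$ in $T$. Since $T[V_i]$ has fewer than $|V_i|=(k+1)|A_i|$ edges, some vertex of $A_i$ also has degree at most $k$. Thus $T$ has an edge with both ends of degree at most $k$.

Suppose next that there is a star-cover with stars of size at least $k+1$. A centre in $B_i$ needs a leaf in $C$, so some $B_i$ contains no centre. All vertices of $A_i$ are then centres with their leaves in $B_i$, contradicting $|B_i|<(k+1)|A_i|$.

For large $d$ our proofs allow $c=113$ in both theorems. We do not determine the best constant.

Theorems~\ref{thm:tree} and~\ref{thm:explicit} are proved in Section~2, and Theorem~\ref{thm:star} in Section~3. Section~4 contains the proof of the lemma which the two sections have in common.

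\section{Spanning trees without adjacent vertices of small degree}

In this section we first choose the vertices which are to have large degree, and only afterwards the edges of the tree. We cover part of the graph by stars so that no vertex has many uncovered neighbours, and then let the uncovered vertices take over leaves from these stars. This plan is in the spirit of the proofs of Nenadov~\cite{Nenadov} and of Lyngsie and Merker~\cite{LM}. Hall's theorem and the Local Lemma were already applied to star-covers by Alon and Wormald~\cite{AW}.

For a vertex set $S$, we write $N(S)$ for the set of vertices with a neighbour in $S$, and $N[S]=S\cup N(S)$. For a function $f$, we write $f(S)=\sum_{v\in S}f(v)$. A set $Z$ is \emph{dominating} if $N[Z]=V(G)$. It is \emph{weakly connected dominating} if the edges meeting $Z$ form a connected spanning subgraph of $G$.

\begin{definition}
An \emph{allocation} to a set $Z\subseteq V(G)$ specifies, for each $z\in Z$ and each neighbour $v$ of $z$, a non-negative real amount which $v$ \emph{gives} to $z$. It is a \emph{$k$-allocation} if every vertex gives at most $1$ in total and every vertex of $Z$ receives at least $k$ in total. It is \emph{external} if the vertices of $Z$ give nothing.
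\end{definition}

\begin{lemma}\label{lem:round}
Let $k\geq 1$ be an integer, and suppose there is a $k$-allocation to $Z$.
\begin{itemize}
\item[(a)] If $Z$ is dominating and the allocation is external, then $G$ has a star-cover with stars of size at least $k$.
\item[(b)] If $Z$ is weakly connected dominating, then $G$ has a spanning tree in which every edge has an end of degree at least $k$.
\end{itemize}
\end{lemma}

\begin{proof}
For every $Y\subseteq Z$, at least $k|Y|$ vertices give something to $Y$. By Hall's theorem there are pairwise disjoint sets $L_z$ of size $k$, for $z\in Z$, such that every vertex of $L_z$ gives something to $z$. In (a) these sets avoid $Z$. They form disjoint stars with their centres, and we attach each remaining vertex to a neighbour in $Z$.

For (b), draw an arc from $z$ to every vertex of $L_z$, and let $F$ be the underlying simple graph. Every vertex of $Z$ has degree at least $k$ in $F$. As all in-degrees are at most 1, the cycles of $F$ come from directed cycles and are pairwise disjoint. If $z$ lies on such a cycle, then its predecessor is not in $L_z$, so $z$ has degree at least $k+1$ in $F$. Deleting one edge from each cycle therefore leaves a forest in which every vertex of $Z$ has degree at least $k$. Extend this forest to a spanning tree using only edges which meet $Z$.
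\end{proof}

Let $G$ be connected and let $k\ge2$. We explore $G$ by the following \emph{greedy process}. Start with $R=\{v_0\}$ for an arbitrary vertex $v_0$. As long as $R\ne V(G)$, choose $z\in N[R]$ such that $t=|N(z)\setminus R|$ is maximum, and perform one of two steps.
\begin{itemize}
\item If $t\ge k$, call $z$ a \emph{centre}. Add $z$ to $R$ if it is not already there, and then add the $t$ vertices of $N(z)\setminus R$. These $t$ vertices \emph{belong} to $z$ and have \emph{level} $t$.
\item If $t<k$, add one arbitrary vertex of $N[R]\setminus R$ to $R$ and call it \emph{pending}.
\end{itemize}
We order the vertices as they are added to $R$. Let $P$ be the set of centres and $A$ the set of pending vertices. A vertex which belongs to a centre may later become a centre itself. Put $u(v)=k/t$ if $v$ has level $t$, and $u(v)=0$ if $v$ has no level. We obtain a $k$-allocation to $P$ by letting each vertex $v$ which has a level give $u(v)$ to the centre it belongs to. We call this the \emph{greedy allocation}.

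\begin{lemma}\label{lem:greedy}
The greedy process has the following properties.
\begin{itemize}
\item[(1)] Every vertex $w$ has at most $k$ pending neighbours, and at most $k-1$ of them are later than $w$.
\item[(2)] For every $t\geq 0$, every vertex has at most $2t$ neighbours of level at most $t$.
\item[(3)] Every pending vertex has at most $k-1$ later neighbours.
\item[(4)] If $P\subseteq Z$ and every pending vertex lies in $Z$ or has an earlier neighbour in $Z$, then $Z$ is weakly connected dominating.
\end{itemize}
\end{lemma}

\begin{proof}
Just before a pending vertex is added, every vertex of $N[R]$ has at most $k-1$ neighbours outside $R$. This proves (3). It also proves (1), since $w\in N[R]$ as soon as $w$ or its first pending neighbour has been added.

For (2), consider the steps which add a neighbour of $w$ of level at most $t$. The first one adds at most $t$ such neighbours. At the start of the second one we have $w\in N[R]$, so by the choice of the centre, $w$ has at most $t$ neighbours outside $R$.

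In (4), every vertex other than $v_0$ is joined to an earlier vertex by an edge which meets $Z$.
\end{proof}

To prove Theorem~\ref{thm:explicit}, we give large degree to all pending vertices. The harmonic sum in the proof is the one from the analysis of the greedy algorithm for set cover, see Lov\'asz~\cite{Lovasz}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Run the greedy process. In addition to the greedy allocation, let every vertex $w$ give $(1-u(w))/(k-1)$ to each of its later pending neighbours. By Lemma~\ref{lem:greedy}(1), no vertex gives more than 1.

Let $a\in A$, and list its neighbours $w_1,\ldots,w_n$ from the latest to the earliest. By Lemma~\ref{lem:greedy}(3), $w_j$ is earlier than $a$ for $j\ge k$. At most one step starts with $a\notin N[R]$ and adds a neighbour of $a$, and the values of $u$ on the vertices added in that step sum to at most $k$. If $w_j$ obtains a level in another step, then at the start of that step $a\in N[R]$ and $w_1,\ldots,w_j\notin R$. Hence $u(w_j)\le k/j$. It follows that
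\[
\sum_{j=k+1}^n\bigl(1-u(w_j)\bigr)\ \ge\ n-2k-k\log(n/k).
\]
The right-hand side is increasing for $n\ge k$. At $n=k^2+k\log k+2k$ it is at least $k(k-1)$, because $k+\log k+2\le ek$ for $k\ge2$. So $a$ receives at least $k$, and we have a $k$-allocation to $P\cup A$. Now apply Lemma~\ref{lem:greedy}(4) and Lemma~\ref{lem:round}(b).
\end{proof}

The logarithm appears because the neighbours of a pending vertex may already give a total of about $k\log k$ to their centres. The next lemma removes this loss. In its statement, $A$ is the set of vertices still to be covered, and $y(w)$ is the amount which $w$ has promised to a centre chosen earlier. We prove the lemma in Section~4. The family $\mathcal S$ and the fact that the allocation is external are needed only for star-covers.

\begin{lemma}\label{lem:main}
Let $k$ be a sufficiently large integer. Let $A$ and $W$ be disjoint vertex sets in a graph, let $y:W\to[0,\frac12]$, and put $B=\{w\in W:y(w)>2/k\}$. Suppose that a set $\Gamma(v)\subseteq N(v)\cap W$ is given for each $v\in A\cup B$, such that
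\begin{description}
\item[(H1)] $|\Gamma(a)|=k^2$ for $a\in A$, and $k^2/2\le|\Gamma(b)|\le k^2$ for $b\in B$,
\item[(H2)] every $w\in W$ lies in $\Gamma(a)$ for at most $k$ vertices $a\in A$, and
\item[(H3)] for every $w\in W$, the set $B_w=\{b\in B:w\in\Gamma(b)\}$ satisfies $y(B_w)\le k\log^2k$.
\end{description}
Let $\mathcal S$ be a family of pairwise disjoint subsets of $W$, each of size at most $k^2$. Then there are a set $Z\subseteq A\cup W$ and an external $(k-100)$-allocation to $Z$ such that
\begin{description}
\item[(C1)] every $a\in A$ satisfies $a\in Z$ or $\Gamma(a)\cap Z\ne\emptyset$,
\item[(C2)] every $w\in W$ gives at most $1-y(w)$, and the vertices outside $A\cup W$ give nothing, and
\item[(C3)] $y(S\cap Z)\le\frac12y(S)+16$ for every $S\in\mathcal S$.
\end{description}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
By the freedom in choosing $c$, we may assume that $d$ is large. Put $k=\lfloor\sqrt d\rfloor-3$, so that $d\ge k^2+6k$, and run the greedy process. Let $W$ be the set of vertices which are neither pending nor of level less than $2k$. Let $y$ be the restriction of $u$ to $W$, and define $B$ as in Lemma~\ref{lem:main}.

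By Lemma~\ref{lem:greedy}, every vertex has at most $5k$ neighbours outside $W$, and every pending vertex has fewer than $k$ later neighbours. So for each $v\in A\cup B$ we can choose a set $\Gamma(v)$ of $k^2$ neighbours in $W$, all of them earlier than $v$ if $v\in A$. Then (H1) holds, and (H2) follows from Lemma~\ref{lem:greedy}(1).

To check (H3), list the vertices of $B_w$ by increasing level. They are neighbours of $w$, so by Lemma~\ref{lem:greedy}(2) the $j$-th one has level at least $j/2$. All levels in $B$ are less than $k^2/2$. Hence
\[
y(B_w)\le\sum_{j=1}^{k^2}\frac{2k}{j}\le k\log^2k .
\]

Apply Lemma~\ref{lem:main} with $\mathcal S=\emptyset$, and add the resulting allocation to the greedy allocation. By (C2), and since $u$ vanishes on $A$, the sum is a $(k-100)$-allocation to $P\cup Z$. By (C1) and Lemma~\ref{lem:greedy}(4), the set $P\cup Z$ is weakly connected dominating. Lemma~\ref{lem:round}(b) gives the required tree.
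\end{proof}

\section{Star-covers without small stars}

In this section we prove Theorem~\ref{thm:star}. The greedy process is not suitable here, because a centre of a star-cover cannot be a leaf of another star. We choose the first centres by minimizing a concave cost instead. Harmonic potentials of this kind were used for set cover by Gupta, Lee and Li~\cite{GLL}. In our cost, a leaf counts for less when it is adjacent to many centres. This ensures that the leaves on which a star relies have many neighbours which are not centres, as (H1) requires.

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Again we may assume that $d$ is large. Put $k=\lfloor\sqrt d\rfloor-12$, so that $d\ge k^2+24k$, and put $\kappa=k-4$ and $\eta=k^{-3/2}$. Define
\[
h(t)=\begin{cases}1&\text{if }0\le t<\kappa,\\ \kappa/(2t)&\text{if }\kappa\le t<k^2,\\ 0&\text{if }t\ge k^2,\end{cases}
\qquad\qquad g(t)=\int_0^th(s)\,ds .
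\]
The function $g$ is non-decreasing and at most $k\log k$. Since $h$ is non-increasing,
\begin{equation}\label{eq:tangent}
g(t')\le g(t)+(t'-t)h(t)\qquad\text{for all }t,t'\ge0 .
\end{equation}

A \emph{configuration} consists of a set $P$ of \emph{centres} and a partition of $N(P)\setminus P$ into possibly empty sets $L_z\subseteq N(z)$, for $z\in P$. Put $A=V(G)\setminus N[P]$. The \emph{weight} of a vertex $v\in N(P)\setminus P$ is
\[
\omega(v)=(1+\eta)^{1-|N(v)\cap P|}\le 1 .
\]
Put $t(z)=\omega(L_z)$, and fix a configuration which minimizes the \emph{cost}
\[
|A|+\sum_{z\in P}\bigl(2+g(t(z))\bigr).
\]
Define $\varphi(v)=\omega(v)h(t(z))$ for $v\in L_z$, and $\varphi(v)=1$ for $v\in A$.

\medskip
\emph{\textbf{Claim 1:} If $w\notin P$ and $N(w)\cap A\subseteq M\subseteq N(w)\setminus P$, then $\varphi(M)\le2+g(|M|)$. If $w\in P$ and $M=N(w)\setminus(P\cup L_w)$, then $\varphi(M)\le k\log k$.}

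\begin{proof}[Proof of Claim 1]
In the first case, make $w$ a centre with $L_w=M$, removing $M\cup\{w\}$ from $A$ and from the other sets $L_z$. No existing weight increases. By \eqref{eq:tangent}, the term of an old centre $z$ decreases by at least $\varphi(M\cap L_z)$. Moreover, $|A|$ decreases by at least $\varphi(M\cap A)$, and the term of $w$ is at most $2+g(|M|)$. The bound follows from the minimality of the cost.

In the second case, move $M$ into $L_w$. The term of $w$ increases by at most $k\log k$, while the other terms decrease by at least $\varphi(M)$ in total.
\end{proof}

\emph{\textbf{Claim 2:} Every centre $z$ satisfies $t(z)\ge\kappa$.}

\begin{proof}[Proof of Claim 2]
Suppose $t(z)<\kappa$ and remove $z$ from $P$, which saves $2+t(z)$. Assign each vertex of $L_z\cup\{z\}$ to another adjacent centre if there is one. Otherwise the vertex joins $A$. The only existing weights which change are those of neighbours of $z$, and they are multiplied by $1+\eta$.

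We bound the increase of the remaining terms using \eqref{eq:tangent} and $h\le1$. The vertex $z$ contributes at most 1. A vertex $v\in L_z$ contributes at most $(1+\eta)\omega(v)$; this is also true if $v$ joins $A$, since then $\omega(v)=1$. A vertex $v\in N(z)\setminus(P\cup L_z)$ contributes at most $\eta\varphi(v)$. By Claim~1, the cost changes by at most
\[
-2-t(z)+1+(1+\eta)t(z)+\eta k\log k\ \le\ -1+\eta k+\eta k\log k\ <\ 0,
\]
a contradiction.
\end{proof}

For each centre $z$ we now define a set $S_z\subseteq L_z$ and a function $u$ on $L_z$ with $u(S_z)=\kappa$. If $|L_z|\ge k^2$, let $S_z$ consist of $k^2$ vertices of $L_z$, and let $u$ be $\kappa/k^2$ on $S_z$ and $0$ on $L_z\setminus S_z$. If $|L_z|<k^2$, let $S_z=L_z$ and $u(v)=\kappa\omega(v)/t(z)$. In the latter case $\kappa\le t(z)<k^2$ by Claim~2. Therefore
\begin{equation}\label{eq:u}
u(v)=2\varphi(v)\le\omega(v)\le 1\qquad\text{whenever }u(v)>1/k .
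\end{equation}
Let $W=\{v\in N(P)\setminus P:u(v)\le\frac14\}$, and let $y=2u$ on $W$. The set $B$ of Lemma~\ref{lem:main} consists of the vertices $v\in W$ with $u(v)>1/k$.

\medskip
\emph{\textbf{Claim 3:} Every vertex $w\notin P$ has at most $k$ neighbours in $A$, and at most $24k$ neighbours outside $P\cup W$.}

\begin{proof}[Proof of Claim 3]
If $w$ has $n\ge\kappa$ neighbours in $A$, then Claim~1 gives $n\le2+g(n)\le2+\kappa+(n-\kappa)/2$. Thus $n\le\kappa+4=k$.

Now let $M=N(w)\setminus(P\cup W)$ and suppose $n=|M|\geq 24\kappa$. By \eqref{eq:u}, every $v\in M$ has $\varphi(v)\ge\frac18$. So Claim~1 gives
\[
\frac n8\le2+\kappa+\frac\kappa2\log\frac n\kappa .
\]
This is false for $n=24\kappa$, since $1+\frac12\log24<2.6$. From there on the left-hand side grows faster than the right-hand side, so we have a contradiction.
\end{proof}

A vertex of $A$ has no neighbour in $P$, so by Claim~3 it has at least $k^2$ neighbours in $W$. A vertex $b\in B$ has $\omega(b)>1/k$ by \eqref{eq:u}. It therefore has at most $1+2k^{3/2}\log k\le k^2/2$ neighbours in $P$, and at least $k^2/2$ neighbours in $W$. Hence we can choose sets $\Gamma(v)$ satisfying (H1). Claim~3 gives (H2). By \eqref{eq:u} and Claim~1, every $w\in W$ satisfies
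\[
y(B_w)\le4\varphi(N(w)\setminus P)\le4(2+k\log k)\le k\log^2k,
\]
which is (H3).

Apply Lemma~\ref{lem:main} with $\mathcal S=\{S_z\cap W:z\in P\}$. By (C1), the set $P\cup Z$ is dominating. We extend the allocation to $P$ as follows. Each $v\in S_z\setminus W$ gives $u(v)$ to $z$, and each $v\in(S_z\cap W)\setminus Z$ gives $y(v)$ to $z$. By (C2), no vertex gives more than 1, and the vertices of $P\cup Z$ give nothing. By (C3), each $z\in P$ receives at least
\[
u(S_z\setminus W)+\tfrac12y(S_z\cap W)-16=\kappa-16 .
\]
Thus we have an external $(k-100)$-allocation to $P\cup Z$, and Lemma~\ref{lem:round}(a) completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}

We use two probabilistic tools. The first is the Chernoff bound: if $\xi$ is a sum of independent random variables with values in $[0,1]$, then
\begin{equation}\label{eq:chernoff}
\Pr(\xi\ge t)\le\left(e\,\mathbb E\xi/t\right)^t\qquad\text{for all }t>0 .
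\end{equation}
The second is the Local Lemma of Erd\H os and Lov\'asz, see~\cite[Chapter~5]{AS}. Consider finitely many events, where each event $E$ is determined by a non-empty set $I(E)$ of variables from a family of independent random variables. The Local Lemma states that with positive probability none of the events occurs, provided there are numbers $x_E\in[0,1)$ such that $\Pr(E)\le x_E\prod(1-x_{E'})$ for every $E$. Here the product is over the events $E'\neq E$ with $I(E')\cap I(E)\ne\emptyset$. We need the following consequence.

\begin{lemma}\label{lem:lll}
Let $0<\varepsilon\le\frac12$. If every variable $i$ satisfies
\[
\sum_{E:\ i\in I(E)}\Pr(E)\,e^{2\varepsilon|I(E)|}\le\varepsilon,
\]
then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}
Put $x_E=\Pr(E)e^{2\varepsilon|I(E)|}$, which is at most $\frac12$. Since $1-x\ge e^{-2x}$ for $0\le x\le\frac12$, the product in the Local Lemma is at least $e^{-2\varepsilon|I(E)|}$.
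\end{proof}

The set $Z$ in Lemma~\ref{lem:main} will have three parts. The first is a sparse random subset $Q$ of $B$, which covers every $a\in A$ for which $y(\Gamma(a))$ is large. The vertices of $Q$ must themselves be supplied. This is a serious burden on a vertex $w$ only if $y(B_w)$ is large, and in that case the vertices of $B_w$ can help $w$ to become the centre of a star with slightly fewer than $k$ leaves in $A$. Some such vertices $w$ form the second part of $Z$. The third part consists of the vertices of $A$ which are still uncovered.

The main point is to choose the second part so that the third satisfies Hall's condition. We show that there are very few sets which could violate this condition, so that a sparse random choice destroys all of them. To count these sets we describe each by a small sample of its neighbourhood, an idea which goes back to Sapozhenko~\cite{Sap}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
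All estimates below are for sufficiently large $k$. Put
\[
\Lambda=\log^4k,\qquad\beta=30\Lambda,\qquad\varepsilon=k^{-3}.
\]
A vertex $w\in W$ is \emph{rich} if $y(B_w)\ge\sqrt k$, and \emph{poor} otherwise. By (H3) and the definition of $B$, we have $|B_w|\le k^2\log^2k$ for every $w\in W$.

We shall twice choose a random subset of $W$, with one independent variable for each vertex, and apply Lemma~\ref{lem:lll}. Call an event \emph{small} if it has probability at most $k^{-7}$ and is determined by at most $k^3$ variables. If a variable is involved in at most $k^3$ small events, then these contribute at most $e^2k^{-4}\le\varepsilon/2$ to its sum in Lemma~\ref{lem:lll}.

A \emph{pool} is one of the following weighted sets: a set $\Gamma(b)$ with $b\in B$, where all weights are 1; a set $B_w$ with weights $y$; or a set $S\in\mathcal S$ with weights $y$. Every pool has at most $k^2\log^2k$ vertices, and every vertex lies in at most $3k^2\log^2k$ pools. A subset of $W$ is \emph{thin} if it contains weight at most $\mu/4+8$ from every pool, where $\mu$ is the total weight of that pool. Suppose each vertex is chosen with probability at most $k^{-9/10}$. By \eqref{eq:chernoff}, a given pool violates this condition with probability at most $(4ek^{-9/10})^8\le k^{-7}$, so this is a small event.

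\medskip
\emph{\textbf{Claim 1:} There is a thin set $Q\subseteq B$ with the following properties, where $q(w)=|B_w\cap Q|$.
\begin{itemize}
\item[(i)] If $a\in A$ and $\Gamma(a)\cap Q=\emptyset$, then $y(\Gamma(a))\le3k$.
\item[(ii)] We have $q(w)\le\Lambda$ for every $w\in W$, and $q(w)\le14$ if $w$ is poor.
\end{itemize}}

\begin{proof}[Proof of Claim 1]
Choose each $b\in B$ with probability $7y(b)(\log k)/k\le k^{-9/10}$. If $y(\Gamma(a))>3k$, then $y(\Gamma(a)\cap B)>k$, since $y(\Gamma(a)\setminus B)\le2k$. In that case $Q$ misses $\Gamma(a)$ with probability at most $k^{-7}$.

The expectation of $q(w)$ is at most $7\log^3k$ by (H3), and at most $7(\log k)/\sqrt k$ if $w$ is poor. By \eqref{eq:chernoff}, the event $q(w)>\Lambda$ has probability at most $k^{-7}$, and so does the event $q(w)\ge15$ for poor $w$.

Thus all the events to be avoided are small. By (H1) and (H2), each variable is involved in at most $k+2k^2+3k^2\log^2k\le k^3$ of them, counting those for the pools. Now apply Lemma~\ref{lem:lll}.
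\end{proof}

Let $H$ be the bipartite graph with classes $A$ and $W$ in which $a\in A$ has neighbourhood $\Gamma(a)$. For $Y\subseteq A$, put $\Gamma(Y)=N_H(Y)$, and let $d_Y(w)$ be the number of neighbours of $w$ in $Y$ in the graph $H$. Then $d_Y(w)\le k$ and $\sum_wd_Y(w)=k^2|Y|$. A vertex $w$ is \emph{full} for $Y$ if it is rich and $d_Y(w)\ge k-\beta$. A non-empty set $Y\subseteq A$ is \emph{critical} if
\begin{itemize}
\item $H[Y\cup\Gamma(Y)]$ is connected,
\item $\sum_{w\in\Gamma(Y)}(k-d_Y(w))\le\beta k|Y|$, and
\item at least $k|Y|/\Lambda$ vertices are full for $Y$.
\end{itemize}
The second condition gives $|\Gamma(Y)|\le(k+\beta)|Y|\le2k|Y|$. By the third there is a full vertex, so $|Y|\ge k-\beta\ge k/2$.

\medskip
\emph{\textbf{Claim 2:} For every $w_0\in W$ and every $m$, there are at most $\exp(mk^{-4/5})$ critical sets $Y$ with $|Y|=m$ and $w_0\in\Gamma(Y)$.}

\begin{proof}[Proof of Claim 2]
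Let $Y$ be such a set, so that $m\ge k/2$. Form $F\subseteq\Gamma(Y)$ by choosing each vertex independently with probability $p=(\log k)/k^2$. Then
\[
\mathbb E|F|\le2kmp,\qquad
\mathbb E|Y\setminus N_H(F)|=m(1-p)^{k^2}\le\frac mk,\qquad
\mathbb E|N_H(F)\setminus Y|\le\beta kmp .
\]
The last bound holds because in $H$ each $w\in\Gamma(Y)$ has at most $k-d_Y(w)$ neighbours outside $Y$. So we can fix $F$ such that the set
\[
K=F\cup\bigl(Y\mathbin{\triangle}N_H(F)\bigr)
\]
has at most $s=\lfloor2\beta m(\log k)/k\rfloor$ vertices. This set determines $Y$, since $Y=N_H(K\cap W)\mathbin{\triangle}(K\cap A)$.

Let $H^4$ be the graph joining two vertices if their distance in $H$ is at most 4. As $H$ has maximum degree at most $k^2$, the graph $H^4$ has maximum degree less than $k^9$. For each $a\in Y$ there is a vertex $\rho(a)\in K$ at distance at most 1 from $a$ in $H$. If $\Gamma(a)$ meets $\Gamma(a')$, then $\rho(a)$ and $\rho(a')$ have distance at most 4 in $H$. Hence $\rho(Y)$ is connected in $H^4$. In $H$, every vertex of $K\cup\{w_0\}$ has distance at most 2 from $Y$, and so at most 3 from $\rho(Y)$. Thus $K\cup\{w_0\}$ is connected in $H^4$.

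By walking around a spanning tree, we see that $K\cup\{w_0\}$ is the vertex set of a walk in $H^4$ which starts at $w_0$ and has $2s$ steps, where a step may stay at the same vertex. There are at most $k^{18s}$ such walks, and each leaves at most two possibilities for $K$. Finally,
\[
\log\bigl(2k^{18s}\bigr)\le1+\frac{1080\,m\log^6k}{k}\le mk^{-4/5},
\]
since $m\ge k/2$.
\end{proof}

\emph{\textbf{Claim 3:} There is a thin set $X$ of rich vertices such that $|\Gamma(b)\cap X|\le k^{1/3}$ for every $b\in B$, and $X$ contains a full vertex for every critical set.}

\begin{proof}[Proof of Claim 3]
Choose each rich vertex with probability $k^{-7/4}$. The expectation of $|\Gamma(b)\cap X|$ is at most $k^{1/4}$, so by \eqref{eq:chernoff} the event $|\Gamma(b)\cap X|>k^{1/3}$ is small. Counting also the events for the pools, each variable is involved in at most $4k^2\log^2k\le k^3$ small events.

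Let $Y$ be a critical set of size $m$. The event that $X$ contains no full vertex for $Y$ is determined by the at most $2km$ variables of $\Gamma(Y)$. Its probability is at most
\[
\exp\bigl(-k^{-7/4}\cdot km/\Lambda\bigr)\le\exp\bigl(-3mk^{-4/5}\bigr).
\]
By Claim~2, the contribution of these events to the sum in Lemma~\ref{lem:lll} is, for each variable, at most
\[
\sum_{m\ge k/2}\exp\bigl(mk^{-4/5}-3mk^{-4/5}+4mk^{-2}\bigr)\le\sum_{m\ge k/2}\exp\bigl(-mk^{-4/5}\bigr)\le\frac\varepsilon2 .
\]
So Lemma~\ref{lem:lll} applies.
\end{proof}

We can now define $Z$. Start with $A'=\{a\in A:\Gamma(a)\cap Q=\emptyset\}$ and $X'=\emptyset$, and consider the vertices $w\in X$ one at a time. If $d_{A'}(w)\ge k-\beta$, put $w$ into $X'$, let every $a\in A'$ with $w\in\Gamma(a)$ give 1 to $w$, and delete these vertices from $A'$. From now on $A'$ and $X'$ denote the final sets. Then
\begin{equation}\label{eq:final}
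d_{A'}(w)<k-\beta\qquad\text{for every }w\in X .
\end{equation}
Put $Z=Q\cup X'\cup A'$. Then (C1) holds, and $\Gamma(a)\cap Z=\emptyset$ for every $a\in A'$. Since $Q$ and $X$ are thin, a pool of weight $\mu$ has weight at most $\mu/2+16$ in $Z$. This proves (C3). It also shows that a pool of weight $\mu\ge\sqrt k$ has weight at least $\mu/3$ outside $Z$.

Let each $b\in Q$ receive $6/k$ from every vertex of $\Gamma(b)\setminus Z$. There are at least $k^2/6$ such vertices, so $b$ receives at least $k$. Let each $w\in X'$ receive $3\beta y(b)/\sqrt k$ from every $b\in B_w\setminus Z$. As $w$ is rich, this amounts to at least $\beta$. Together with what it receives from $A$, the vertex $w$ receives at least $k$.

By Claim~3, the total given so far by a vertex $w\in W$ is at most
\[
\frac{6q(w)}k+k^{1/3}\cdot\frac{3\beta y(w)}{\sqrt k}\le\frac{6q(w)}k+\frac{y(w)}2 .
\]
So without violating (C2), the vertex $w$ can still give
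\[
r(w)=1-\frac32y(w)-\frac{6q(w)}k\ \ge\ \frac14-\frac{6\Lambda}k\ \ge\ \frac15 .
\]

\emph{\textbf{Claim 4:} Every $Y\subseteq A'$ satisfies $r(\Gamma(Y))\ge(k-100)|Y|$.}

\begin{proof}[Proof of Claim 4]
Let $Y$ be a minimal counterexample and put $m=|Y|$. We show that $Y$ is critical. Both sides of the inequality are additive over the components of $H[Y\cup\Gamma(Y)]$, so this graph is connected. All sums below are over $w\in\Gamma(Y)$. By Claim~1(i) we have $\sum d_Y(w)y(w)\le3km$. Hence
\begin{align*}
(k-100)km>k\,r(\Gamma(Y))&=\sum d_Y(w)r(w)+\sum(k-d_Y(w))r(w)\\
&\ge k^2m-5km-\sum\frac{6d_Y(w)q(w)}k+\frac15\sum(k-d_Y(w)),
\end{align*}
and so
\begin{equation}\label{eq:violate}
\sum\frac{6d_Y(w)q(w)}k>95km+\frac15\sum(k-d_Y(w)).
\end{equation}
By Claim~1(ii), the left-hand side is at most $6\Lambda km$. Therefore $\sum(k-d_Y(w))\le\beta km$.

Every term on the left-hand side of \eqref{eq:violate} is at most $6\Lambda=\beta/5$. So the vertices with $d_Y(w)<k-\beta$ contribute at most $\frac15\sum(k-d_Y(w))$. The poor vertices contribute at most $84km$, again by Claim~1(ii). All other vertices are full for $Y$, and they contribute more than $11km$. Hence there are at least $km/\Lambda$ of them, and $Y$ is critical.

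By Claim~3, some $w\in X$ is full for $Y$. Then $d_{A'}(w)\ge d_Y(w)\ge k-\beta$, contradicting \eqref{eq:final}.
\end{proof}

By Claim~4 and the max-flow min-cut theorem, every $a\in A'$ can receive $k-100$ from the vertices of $\Gamma(a)$, with each $w\in W$ giving at most $r(w)$ in this step. Now every vertex of $Z$ receives at least $k-100$. Every vertex of $A$ gives at most 1, the vertices of $Z$ give nothing, and (C2) holds.
\end{proof}

\end{document}
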